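\documentclass[12pt]{amsart}

\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\hB}{\hat{\mathbf{B}}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}

\begin{document}

\title[A short proof of balls--in--boxes duality]
{A short proof of balls--in--boxes duality for coalescing
random walks and Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the balls--in--boxes duality of Evans and Zhou from two
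facts about a list of inequalities $x_i<y_i$: it involves only the
differences $x_i-y_i$, and a coalescence makes one inequality
redundant. The same induction handles random walks and Brownian
motions, with no graphical representation and no scaling limit.
\end{abstract}

\maketitle

\section{Introduction}

Place finitely many balls on the line, together with finitely many
walls, and call the interval between two consecutive walls a box.
In one experiment the walls stand still, while the balls move
independently until they meet and stay together afterwards. In a
second experiment the balls stand still, while the walls move and
coalesce by the mirror image of the same rule. Evans and Zhou
\cite{EZ04} showed that the record of which balls are in which boxes
at time $t$ has the same law in the two experiments. Their main
theorem concerns nearest neighbour random walks. They prove it by
comparing generators on all functions of that record, which takes a
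case analysis of a cluster of balls passing a cluster of walls. They
also state the Brownian version, and indicate that it follows by a
scaling limit. Special cases of that version are due to Xiong and
Zhou \cite{XZ05}.

The simplest earlier proof known to us uses the graphical
representation. One attaches Poisson processes of arrows to all the
edges of the lattice, draws dual arrows on the shifted lattice,
identifies the laws of the forward and the backward paths, and checks
that these two families do not cross. See Section 3 of \cite{SS15},
Section 2 of \cite{As18}, and, for discrete time, the appendix of
\cite{STW00}. For Brownian motion this approach rests on the
construction of the Arratia flow together with its dual
\cite{Ar79,TW98,STW00}, as explained in Section 2.2 of \cite{TZ11}.
It yields a coupling of the two systems, which is more than the
duality asserts. Another route is through Warren's determinant for
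the joint distribution function of coalescing Brownian motions
\cite{Wa07} and its lattice versions \cite{As18,Sn26}.

The proof given here builds no auxiliary system, computes no
distribution, and never examines how a ball passes a wall. We pair
each ball with a single wall and ask for the probability that every
ball ends up to the left of its own wall. If two balls or two walls
coincide, then one pair can be discarded and induction applies. If
not, then each particle moves by itself, and a step of a ball has the
same effect as the opposite step of its wall.

The ingredients have precedents. For a single pair, our test function
is that of Siegmund duality \cite{Si76}. For several pairs, its
expectation is the distribution function studied in \cite{Wa07},
where its connection with the dual flow is noted. Induction on the
number of particles, with collisions supplying the boundary values,
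is used for annihilating systems in Section 3.2 of \cite{TZ11}.
Passing from generators to semigroups is the standard duality method
of Section 4.4 of \cite{EK86}, which \cite{EZ04} also uses. What we
have not found elsewhere is the observation that this induction
reduces the duality to translation invariance, or the stopping
argument by which we carry it out for Brownian motion.

Section \ref{rw} proves the random walk duality, Theorem 2.1 of
\cite{EZ04}. Section \ref{bm} proves the Brownian duality,
Proposition 3.1 of \cite{EZ04}. Neither proof uses a result from the
works cited above.

\section{Coalescing random walk}
\label{rw}

Fix $p\in[0,1]$, and put $q:=1-p$ and $\bZ':=\bZ+\frac12$. A
{\em $p$-simple coalescing random walk} on $\bZ$ or $\bZ'$ is the
vector of positions of finitely many labelled particles that move as
follows. Independently for each occupied site, all the particles at
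that site jump together, by $+1$ at rate $p$ and by $-1$ at rate $q$.
The initial positions may be listed in any order and may coincide.
We use two properties of such a process $\XX$ started at $\xx$.
\begin{itemize}
\item[(a)] Any list $(X_{i_1},\ldots,X_{i_k})$ of coordinates, with
repetitions allowed, is a process of the same kind.
\item[(b)] If $x_i\le x_j$, then $X_i(t)\le X_j(t)$ for all $t$.
\end{itemize}
The first holds because the jump rates at a site do not depend on how
many particles are there. The second holds because particles cannot
pass each other without meeting.

\begin{Theo}[Evans and Zhou]
\label{main}
Let $\XX$ be a $p$-simple coalescing random walk started from
$x_1\le\ldots\le x_m$ in $\bZ$, and let $\YY$ be a $q$-simple
coalescing random walk started from $y_1\le\ldots\le y_n$ in $\bZ'$.
For every $t\ge0$, the arrays
\begin{equation}
\label{arrays}
\bigl(1\{X_i(t)\in[y_j,y_{j+1}]\}\bigr)
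\quad\text{and}\quad
\bigl(1\{x_i\in[Y_j(t),Y_{j+1}(t)]\}\bigr),
\end{equation}
indexed by $1\le i\le m$ and $1\le j\le n-1$, have the same law.
\end{Theo}

\begin{proof}
{\em Step 1: one wall for each ball.}
For starting vectors $\xx,\yy$ of the same length $k$, not
necessarily ordered, set
\[
u_t(\xx,\yy):=\bP\{\XX(t)<\yy\},\qquad
v_t(\xx,\yy):=\bP\{\xx<\YY(t)\},
\]
where $<$ means strict inequality in every coordinate. It is enough
to show that $u=v$ for every $k$. Indeed, a ball is never at the same
place as a wall, so we may use
\[
1\{x\in[y_j,y_{j+1}]\}=1\{x<y_{j+1}\}-1\{x<y_j\}
\]
to expand any mixed moment of either array. By (a), the result is a
signed sum of values of $u_t$ for the first array, and the same
signed sum of values of $v_t$ for the second. Mixed moments determine
the law of a finite $\{0,1\}$-valued array.

{\em Step 2: ties.}
We use induction on $k$. Say that a vector has a {\em tie} if two of
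its coordinates are equal. If $\xx$ or $\yy$ has a tie, then the two
tied indices can be named $i$ and $j$ in such a way that $x_j\le x_i$
and $y_i\le y_j$. By (b), the $i^{\mathrm{th}}$ inequality implies the
$j^{\mathrm{th}}$, both in $\{\XX(t)<\yy\}$ and in $\{\xx<\YY(t)\}$.
So by (a), deleting the $j^{\mathrm{th}}$ coordinates changes neither
$u_t$ nor $v_t$, and the induction hypothesis gives
\begin{equation}
\label{tie}
u_t(\xx,\yy)=v_t(\xx,\yy)\ \text{ for all $t\ge0$, if $\xx$ or $\yy$
has a tie.}
\end{equation}
For $k=1$ there are no ties and \eqref{tie} is vacuous, so no separate
base case is needed.

{\em Step 3: translation.}
Let $G$ and $H$ be the generators of $\XX$ and $\YY$, acting on
bounded functions of $(\xx,\yy)$. They are bounded operators, and they
commute because they act on different variables. With
$D(\xx,\yy):=1\{\xx<\yy\}$ we have $u_t=e^{tG}D$ and $v_t=e^{tH}D$.

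We claim that $GD=HD$. Where $\xx$ or $\yy$ has a tie, this is the
derivative of \eqref{tie} at $t=0$. Elsewhere, both dynamics change
$\xx-\yy$ in the same way: each coordinate separately goes up by $1$
at rate $p$ and down by $1$ at rate $q$. As $D$ depends only on
$\xx-\yy$, the claim follows. Commutativity now gives
$G^\ell D=H^\ell D$ for all $\ell\ge0$, and hence $u_t=v_t$.
\end{proof}

\begin{Rem}
The restriction to nearest neighbour jumps is needed only for (b).
Step 3 would be the same for any jump distribution and its mirror
image.
\end{Rem}

\section{Coalescing Brownian motion}
\label{bm}

A {\em coalescing Brownian motion} is built from independent standard
Brownian motions, one for each particle, by letting every group of
particles that have met follow its member of lowest index. By the
strong Markov property, the system starts afresh at each collision,
with the distinct groups moving as independent Brownian motions. Its
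law is therefore the same for any other order of priority among the
particles. Giving priority to the listed particles proves (a), and
(b) follows from continuity of the paths.

Only Step 3 needs to be replaced. We drive the balls from one end of
a Brownian path and the walls from the other end, stopping each system
at its first tie.

\begin{Prop}
\label{brownian}
Let $\XX$ and $\YY$ be coalescing Brownian motions started from real
numbers $x_1\le\ldots\le x_m$ and $y_1\le\ldots\le y_n$. For every
$t\ge0$, the two arrays in \eqref{arrays} have the same law.
\end{Prop}

\begin{proof}
The arrays are identical when $t=0$. When $t>0$, each $X_i(t)$ and
$Y_j(t)$ is Gaussian, so almost surely no ball is at the same place
as a wall in either array. Steps 1 and 2 therefore apply, with $u$
and $v$ defined as before. Since $u_0=v_0=D$, it remains to deduce
from \eqref{tie} that $u_t(\xx,\yy)=v_t(\xx,\yy)$ for
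$\xx,\yy\in\bR^k$ and $t>0$.

Let $\BB$ be a standard Brownian motion in $\bR^k$ started at the
origin, with filtration $(\cF_s)$. Its time reversal
\[
\hB(s):=\BB(t)-\BB(t-s),\qquad 0\le s\le t,
\]
is also a Brownian motion, and the time reversal of $\hB$ is $\BB$.
With $\inf\emptyset=\infty$, put
\begin{align*}
\sigma&:=t\wedge\inf\{s\in[0,t]:\xx+\BB(s)\text{ has a tie}\},
&\xx^*&:=\xx+\BB(\sigma),\\
\tau&:=t\wedge\inf\{s\in[0,t]:\yy-\hB(s)\text{ has a tie}\},
&\yy^*&:=\yy-\hB(\tau).
\end{align*}

First let the balls follow $\xx+\BB$ until time $\sigma$, and write
$r:=t-\sigma$ for the time that remains. Either $\xx^*$ has a tie or
$r=0$, so the strong Markov property and \eqref{tie} give
\[
u_t(\xx,\yy)=\bE[u_r(\xx^*,\yy)]=\bE[v_r(\xx^*,\yy)].
\]
The process $\WW:=\BB(\sigma+\cdot)-\BB(\sigma)$ is a Brownian motion
independent of $\cF_\sigma$, and $\hB(s)=\WW(r)-\WW(r-s)$ for
$0\le s\le r$. Thus, given $\cF_\sigma$, the restriction of $\hB$ to
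$[0,r]$ is still a Brownian motion. We may therefore compute
$v_r(\xx^*,\yy)$ by letting the walls follow $\yy-\hB$ until time
$\tau\wedge r$ and using the strong Markov property again:
\[
v_r(\xx^*,\yy)
=\bE\bigl[v_{r-(\tau\wedge r)}
\bigl(\xx^*,\yy-\hB(\tau\wedge r)\bigr)\bigm|\cF_\sigma\bigr].
\]
If $\tau<r$, the integrand is $v_{t-\sigma-\tau}(\xx^*,\yy^*)$. If
$\tau\ge r$, it is $D(\xx^*,\yy-\hB(r))$, which equals
$D(\xx+\BB(t),\yy)$ because $\BB(\sigma)+\hB(r)=\BB(t)$. Hence
\begin{equation}
\label{ballsfirst}
\begin{split}
u_t(\xx,\yy)
&=\bE[v_{t-\sigma-\tau}(\xx^*,\yy^*);\,\sigma+\tau<t]\\
&\qquad+\bP\{\xx+\BB(t)<\yy,\ \sigma+\tau\ge t\}.
\end{split}
\end{equation}

Now make the same two moves in the opposite order. Letting the walls
follow $\yy-\hB$ until time $\tau$ gives
$v_t(\xx,\yy)=\bE[u_{t-\tau}(\xx,\yy^*)]$. Given $\hB$ up to time
$\tau$, the restriction of $\BB$ to $[0,t-\tau]$ is a Brownian motion,
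and we let the balls follow $\xx+\BB$ until time
$\sigma\wedge(t-\tau)$. Since $\BB(t-\tau)+\hB(\tau)=\BB(t)$, we
obtain
\begin{equation}
\label{wallsfirst}
\begin{split}
v_t(\xx,\yy)
&=\bE[u_{t-\sigma-\tau}(\xx^*,\yy^*);\,\sigma+\tau<t]\\
&\qquad+\bP\{\xx+\BB(t)<\yy,\ \sigma+\tau\ge t\}.
\end{split}
\end{equation}
On the event $\{\sigma+\tau<t\}$ the vector $\xx^*$ has a tie. By
\eqref{tie}, the right-hand sides of \eqref{ballsfirst} and
\eqref{wallsfirst} are equal.
\end{proof}

\begin{thebibliography}{STW00}

\bibitem[Ar79]{Ar79}
R.~Arratia, \emph{Coalescing Brownian motions on the line},
Ph.D. thesis, University of Wisconsin, Madison, 1979.

\bibitem[As18]{As18}
T.~Assiotis, \emph{Random surface growth and Karlin--McGregor
polynomials}, Electron. J. Probab. \textbf{23} (2018);
arXiv:1709.10444.

\bibitem[EK86]{EK86}
S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes:
characterization and convergence}, Wiley, New York, 1986.

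\bibitem[EZ04]{EZ04}
S.~N. Evans and X.~Zhou, \emph{Balls--in--boxes duality for
coalescing random walks and coalescing Brownian motions}, preprint,
2004; arXiv:math/0406336.

\bibitem[Si76]{Si76}
D.~Siegmund, \emph{The equivalence of absorbing and reflecting
barrier problems for stochastically monotone Markov processes},
Ann. Probab. \textbf{4} (1976), 914--924.

\bibitem[\'Sn26]{Sn26}
P.~\'Sniady, \emph{Coalescing random walks via the coalescence
determinant}, preprint, 2026; arXiv:2602.20043.

\bibitem[STW00]{STW00}
F.~Soucaliuc, B.~T\'oth and W.~Werner, \emph{Reflection and
coalescence between independent one-dimensional Brownian paths},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000),
509--545.

\bibitem[SS15]{SS15}
A.~Sturm and J.~M. Swart, \emph{A particle system with cooperative
branching and coalescence}, Ann. Appl. Probab. \textbf{25} (2015),
1616--1649.

\bibitem[TW98]{TW98}
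B.~T\'oth and W.~Werner, \emph{The true self-repelling motion},
Probab. Theory Related Fields \textbf{111} (1998), 375--452.

\bibitem[TZ11]{TZ11}
R.~Tribe and O.~Zaboronski, \emph{Pfaffian formulae for one
dimensional coalescing and annihilating systems}, Electron. J.
Probab. \textbf{16} (2011); arXiv:1009.4565.

\bibitem[Wa07]{Wa07}
J.~Warren, \emph{Dyson's Brownian motions, intertwining and
interlacing}, Electron. J. Probab. \textbf{12} (2007), 573--590.

\bibitem[XZ05]{XZ05}
J.~Xiong and X.~Zhou, \emph{On the duality between coalescing
Brownian motions}, Canad. J. Math. \textbf{57} (2005), 204--224.

\end{thebibliography}

\end{document}
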